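# Spin-orbit-coupled solitons in free space: When is the semi-vortex the ground state?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article examines the ground state of the planar self-attractive condensate with Rashba coupling, which is commonly identified with the semi-vortex if the cross-attraction ratio is γ < 1, and with the mixed mode if γ > 1. First, we prove that the identification with the semi-vortex fails at small norm N. The ground state is then a filament of size N⁻² × N⁻¹, striped for γ < 1 and of the plane-wave type for γ > 1. Its binding energy is proportional to N⁵, with a constant that we characterize exactly. The semi-vortex is bound exponentially weakly, and is a saddle point whose index diverges as N → 0. Second, we prove that the usual identification is correct near the collapse threshold, for γ close to 1.

## 1. Introduction

### 1.1. Solitons stabilized by the spin-orbit coupling

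In two dimensions, cubic self-attraction alone produces only the unstable Townes soliton. Sakaguchi, Li, and Malomed [1] discovered that the Rashba spin-orbit coupling (SOC) creates stable solitons in free space. These are *semi-vortices* (SVs), with vorticities 0 and 1 in the two components, and *mixed modes* (MMs). On numerical and variational grounds, they concluded that the SV is the ground state at γ < 1, and the MM at γ > 1. The review by Bagnato *et al.* [2] presents this classification, with no restriction on the norm, in its Sec. 3.2.1. It is the statement that we correct and sharpen here.

The closest rigorous work is due to Inui [3]. For γ > 0 and norms below the collapse threshold, he proved that SVs and ground states exist, and that the set of ground states is orbitally stable. He left open whether the ground state is an SV, whether the SV is stable, and what form the MM takes at γ ≠ 1.

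### 1.2. Related settings

Plane-wave and stripe phases are familiar from uniform repulsive SOC gases [4]. Solitons of these types were found numerically in dipolar [5] and spin-1 [6] condensates.

For the scalar biharmonic Schrödinger equation, whose dispersion is also minimal on a circle, Lenzmann and Weth [7] used Knapp's example to prove that ground states of small norm are not radial (see also Refs. [8]). In the cubic planar case they obtained the order of the least energy, but not its constant or the limiting shape. We borrow their mechanism. Our compactness argument follows the treatment of antipodal concentration in the Stein–Tomas inequality by Frank, Lieb, and Sabin [9]. The analysis near collapse adapts the blow-up and local-uniqueness method developed for trapped condensates [10].

### 1.3. Why should the semi-vortex fail at small norm?

The following count serves only as motivation. A wave packet with momenta within distance δ of the circle of dispersion minima costs kinetic energy ∼ Nδ². If it fills the whole circle, as the SV does, it gains interaction energy ∼ N²δ² ln(1/δ). If it occupies an arc of length δ^{1/2}, it gains much more, ∼ N²δ^{3/2}. The latter balance gives δ ∼ N² and binding energy ∼ N⁵.

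## 2. The model and the main results

### 2.1. The coupled Gross-Pitaevskii equations

After the SOC strength is scaled to 1, which leaves the norm unchanged, the system of Refs. [1,2] for ψ = (ψ₁, ψ₂) is

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+D\psi-G(\psi),\qquad D=i(\sigma_y\partial_x-\sigma_x\partial_y), \tag{1}$$

where $G_{1,2}=(|\psi_{1,2}|^2+\gamma|\psi_{2,1}|^2)\psi_{1,2}$. We assume **γ > −3** throughout. Fields belong to $H^1(\mathbb R^2;\mathbb C^2)$, $\|\cdot\|$ is the $L^2$ norm, and $N=\|\psi\|^2$. Positive constants c, C may change from line to line and depend on γ.

Since $D^2=-\nabla^2$, the Hamiltonian H, measured from the bottom of the linear spectrum, is

$$E\equiv H+\tfrac12N=\tfrac12(K-W),\qquad K=\|(D+1)\psi\|^2\ge\|(|\mathbf k|-1)\hat\psi\|^2,$$

$$W=\int\Big[\tfrac{1+\gamma}2|\psi|^4+\tfrac{1-\gamma}2s^2\Big]dx\,dy,\qquad s=|\psi_1|^2-|\psi_2|^2. \tag{2}$$

A *ground state* minimizes E at fixed N, and e(N) denotes the infimum. A *soliton* is a nonzero stationary solution $e^{-i\mu t}\psi$ with μ ≤ −1/2. It satisfies

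$$W=\tfrac12K-(\mu+\tfrac12)N\ge\tfrac12K. \tag{3}$$

Let Q > 0 be the Townes soliton, $-\frac12\nabla^2Q+\frac12Q=Q^3$, for which $\|Q\|^2=\|\nabla Q\|^2=\|Q\|_4^4=N_T\approx5.85$. We use two classical facts [11]:

- One has $\|f\|_4^4\le\|f\|^2\|\nabla f\|^2/N_T$. The nonnegative optimizers are the multiples, dilates, and translates of Q.
- The kernels of $-\frac12\nabla^2+\frac12-Q^2$ and $-\frac12\nabla^2+\frac12-3Q^2$ are spanned by Q and by $\partial_xQ,\partial_yQ$, respectively.

The first fact, applied to |ψ|, gives

$$W\le\frac N{N_c}\|\nabla\psi\|^2\le CN(K+N),\qquad N_c=\frac{N_T}{\max\{1,(1+\gamma)/2\}}. \tag{4}$$

Hence $K\le CN^2$ at small N, both for solitons and for fields with E < 0.

The energy is invariant under translations, phase shifts, rotations $R_\alpha$, and time reversal Θ:

$$R_\alpha\psi=\big(\psi_1(r,\theta-\alpha),\,e^{i\alpha}\psi_2(r,\theta-\alpha)\big),\qquad\Theta\psi=(i\psi_2^*,-i\psi_1^*).$$

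The antiunitary map Θ commutes with D. With $\chi_\pm=(1,\pm i)/\sqrt2$, one has $\Theta\chi_+=\chi_-$.

*SV fields* are those fixed by all rotations, namely $\psi=(f_1(r),f_2(r)e^{i\theta})$. We call a field an *MM* if neither component is radial, both have a nonzero radial part, and it has the two reflection symmetries of the MM ansatz of Ref. [1]:

$$\psi(x,y)=\psi^*(x,-y),\qquad(\psi_1,\psi_2)(x,y)=(\psi_2,\psi_1)(-x,y). \tag{5}$$

Both reflections preserve the energy.

### 2.2. Ground states at small norm

Define $g_0=(3+\gamma)/4$, $g=\max\{g_0,(1+\gamma)/2\}$, and

$$L=i\partial_X+\tfrac12\partial_Y^2,\qquad S=\sup_{u\ne0}\frac{\|u\|_4^4}{\|u\|^{5/2}\|Lu\|^{3/2}}. \tag{6}$$

The supremum is taken over $\mathcal X=\{u\in L^2(\mathbb R^2):Lu\in L^2\}$. The choice $u=e^{-X^2-Y^2-iX/2}$ gives $S\ge(2/3)^{3/4}/\pi$.

**Theorem 1.** *The constant S is finite and attained. Ground states exist for 0 < N < N_c, and*

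$$e(N)=-\tfrac{27}{512}(gS)^4N^5\,[1+o(1)],\qquad N\to0. \tag{7}$$

*Put ε = 3gSN/4. Every sequence of ground states with N → 0 has a subsequence which, after translations and rotations, satisfies*

$$\Big\|N^{-1/2}\psi-\varepsilon^{3/2}\big[e^{ix}u(\varepsilon^2x,\varepsilon y)\chi_++e^{-ix}v^*(\varepsilon^2x,\varepsilon y)\chi_-\big]\Big\|\to0. \tag{8}$$

*Here $\|u\|^2+\|v\|^2=1$, and u is an optimizer of (6), as is v if it is nonzero. If γ < 1, then |u| = |v|. If γ > 1, then v = 0.*

*In particular, the fraction of the norm in any one angular harmonic tends to zero, uniformly in the vorticity and in the choice of center. Thus, for small N, no ground state is an SV.*

For γ < 1, the leading term of (8) has component densities $N\varepsilon^3|u|^2[1\pm\cos(2x+\arg uv)]$. These are stripes of full contrast running across a long filament.

### 2.3. The semi-vortex branch

Let $e_{\rm SV}(N)$ be the infimum of E over SV fields of norm N.

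**Theorem 2.** *(i) For small N,*

$$cN^2e^{-\pi/(g_0N)}\le-e_{\rm SV}(N)\le CN^2e^{-\pi/(g_0N)}. \tag{9}$$

*(ii) For every integer M ≥ 1 there is $N_M>0$ with the following property. At every SV soliton with $N<N_M$, the second variation of the energy at fixed norm is negative definite on a subspace of real dimension 2M.*

### 2.4. Ground states near the collapse threshold

**Theorem 3.** *There is d > 0 such that the following holds for 0 < |γ − 1| < d and $N_c-d<N<N_c$. Up to translations, phase shifts, rotations, and Θ, every ground state is an SV if γ < 1, and an MM if γ > 1.*

## 3. Derivation of the results

### 3.1. Fields with momenta close to the circle

Let $\hat f$ be supported in $||\mathbf k|-1|\le\delta\le1/2$. Cut this annulus into $\lceil2\pi\delta^{-1/2}\rceil$ equal sectors τ, and let $f_\tau$ be the corresponding Fourier projections. The Córdoba–Fefferman inequality [12] states that

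$$\|f\|_4^4\le C\sum_{\tau,\sigma}\int|f_\tau|^2|f_\sigma|^2 .$$

**Lemma 1.** *With $b=\max_\tau\|f_\tau\|_\infty$, one has $\|f\|_4^4\le C\delta^{3/4}b\|f\|^3\le C\delta^{3/2}\|f\|^4$.*

*Proof.* Each sector lies in a rectangle of size $C\delta\times C\delta^{1/2}$, so $b\le C_0\delta^{3/4}\|f\|$. Let M ≥ 1. If the lines through the origin and the centers of τ and σ make an angle of at least $M\delta^{1/2}$, then $|\tau\cap(\mathbf p-\sigma)|\le C\delta^{3/2}/M$ for all **p**. For such pairs, the Plancherel identity and the Cauchy–Schwarz inequality give

$$\int|f_\tau|^2|f_\sigma|^2\le C\delta^{3/2}M^{-1}\|f_\tau\|^2\|f_\sigma\|^2 .$$

Each τ has at most CM other partners. These pairs contribute at most $CM\sum_\tau\|f_\tau\|_4^4\le CMb^2\|f\|^2$. Now take $M=C_0\delta^{3/4}\|f\|/b$. ∎

We introduce the Hilbert norms

$$\|\psi\|_\varepsilon^2=\tfrac58N+\tfrac38\varepsilon^{-4}K,\qquad\|u\|_{\mathcal X}^2=\tfrac58\|u\|^2+\tfrac38\|Lu\|^2,$$

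and write $\|(u,v)\|_{\mathcal X}^2=\|u\|_{\mathcal X}^2+\|v\|_{\mathcal X}^2$. The weighted arithmetic-geometric mean inequality and the scaling $u\mapsto t^{3/2}u(t^2X,tY)$ show that $S=\sup\|u\|_4^4/\|u\|_{\mathcal X}^4$. Schwartz functions are dense in 𝒳, because L is a Fourier multiplier with a smooth symbol.

Let $\Pi_R$ project onto $||\mathbf k|-1|\le R\varepsilon^2$, where R ≥ 1 and $R\varepsilon^2\le1/4$. The part of ψ with $||\mathbf k|-1|\sim2^lR\varepsilon^2$ has $L^2$ norm at most $C(2^lR)^{-1}\|\psi\|_\varepsilon$. The part with $||\mathbf k|-1|>1/4$ has $H^1$ norm at most $C\varepsilon^2\|\psi\|_\varepsilon$. We apply Lemma 1 to the dyadic shells and the Sobolev inequality to the last part. Summation gives

$$\|(1-\Pi_R)\psi\|_4\le CR^{-5/8}\varepsilon^{3/4}\|\psi\|_\varepsilon,\qquad\|\psi\|_4^4\le C\varepsilon^3\|\psi\|_\varepsilon^4. \tag{10}$$

### 3.2. Reduction to two envelopes

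Write $\tilde\psi(X,Y)=\varepsilon^{-3/2}\psi(X/\varepsilon^2,Y/\varepsilon)$. This rescaling preserves N, and $W(\tilde\psi)=\varepsilon^{-3}W(\psi)$. If $\tilde\psi=e^{iX/\varepsilon^2}(a\chi_++b\chi_-)$, direct calculation shows that the rescaled form of $\varepsilon^{-2}(D+1)\psi$ is

$$e^{iX/\varepsilon^2}\Big[\big(i\partial_Xa-\varepsilon^{-1}\partial_Yb\big)\chi_++\big(2\varepsilon^{-2}b-i\partial_Xb+\varepsilon^{-1}\partial_Ya\big)\chi_-\Big]. \tag{11}$$

For Schwartz u, let $T_\varepsilon u$ be the field with a = u and $b=-\frac\varepsilon2\partial_Yu$. The two coefficients in (11) are then Lu and $\frac{i\varepsilon}2\partial_X\partial_Yu$. Set

$$\Psi_\varepsilon(u,v)=T_\varepsilon u+\Theta T_\varepsilon v,\qquad Z_\varepsilon(u,v)=e^{iX/\varepsilon^2}u\chi_++e^{-iX/\varepsilon^2}v^*\chi_- .$$

Then $\tilde\Psi_\varepsilon=Z_\varepsilon+O(\varepsilon)$ in $L^2\cap L^4$. The field $Z_\varepsilon$ has $|Z_\varepsilon|^2=|u|^2+|v|^2$ and $s=2\,\mathrm{Re}(e^{2iX/\varepsilon^2}uv)$. By (11) and the Riemann–Lebesgue lemma, as ε → 0,

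$$N(\Psi_\varepsilon)\to\|u\|^2+\|v\|^2,\quad\varepsilon^{-4}K(\Psi_\varepsilon)\to\|Lu\|^2+\|Lv\|^2,\quad\varepsilon^{-3}W(\Psi_\varepsilon)\to W_0(u,v), \tag{12}$$

where

$$W_0=\int\Big[\tfrac{1+\gamma}2(|u|^4+|v|^4)+2|u|^2|v|^2\Big].$$

Applying (10) to $T_\varepsilon u$ proves that S < ∞, and hence $\mathcal X\subset L^4$.

The integrand of $W_0$ equals $g(|u|^2+|v|^2)^2$ minus a nonnegative term. That term is $\frac{1-\gamma}4(|u|^2-|v|^2)^2$ for γ ≤ 1, and $(\gamma-1)|uv|^2$ for γ ≥ 1. Since g > 0,

$$W_0(u,v)\le g\big(\|u\|_4^2+\|v\|_4^2\big)^2\le gS\,\|(u,v)\|_{\mathcal X}^4. \tag{13}$$

The constant is sharp: take v = u for γ ≤ 1, and v = 0 for γ ≥ 1. Equality with u ≠ 0 requires that |v| be a multiple of |u|, and that each nonzero envelope optimize (6). It also requires |u| = |v| if γ < 1, and v = 0 if γ > 1.

**Lemma 2.** *Let $\varepsilon=\varepsilon_j\to0$ and $\|\psi_j\|_\varepsilon\le1$. Along a subsequence there are $u,v\in\mathcal X$ such that:*

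*(a) $e^{-iX/\varepsilon^2}\tilde\psi_j\rightharpoonup u\chi_+$ and $e^{iX/\varepsilon^2}\tilde\psi_j\rightharpoonup v^*\chi_-$ in $L^2$;*

*(b) $\mathrm{Re}\langle\Psi_\varepsilon(u',v'),\psi_j\rangle_\varepsilon\to\mathrm{Re}\langle(u',v'),(u,v)\rangle_{\mathcal X}$ for all Schwartz u′, v′;*

*(c) $\tilde\psi_j-Z_\varepsilon(u,v)\to0$ in $L^2_{\rm loc}$.*

*Proof.* The functions $a_j,b_j$ and both coefficients in (11) are bounded in $L^2$. Let $a_j\rightharpoonup u$. The second coefficient gives

$$2b_j=i\varepsilon^2\partial_Xb_j-\varepsilon\partial_Ya_j+O_{L^2}(\varepsilon^2).$$

Thus $b_j\to0$ and $2b_j/\varepsilon\to-\partial_Yu$ as distributions. The first coefficient therefore converges weakly to Lu, so $u\in\mathcal X$. The same argument for $\Theta^{-1}\psi_j$ produces v. This proves (a) and (b).

For (c), fix R and consider the two rectangles $|k_x\mp1|\le3R^4\varepsilon^2$, $|k_y|\le R^2\varepsilon$. After rescaling and removal of the carrier waves, the parts of $\psi_j$ with momenta in these rectangles have a fixed bounded Fourier support. Their weak convergence is therefore strong in $L^2_{\rm loc}$. The limits approach $u\chi_+$ and $v^*\chi_-$ in $L^2$ as R → ∞.

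Of the remainder, the part with $||\mathbf k|-1|>R\varepsilon^2$ has $L^2$ norm at most C/R. The other part, f, has momenta with

$$||\mathbf k|-1|\le R\varepsilon^2,\qquad|k_y|>R^2\varepsilon .$$

At fixed $k_x$, these conditions confine $k_y^2$ to an interval of length $4R\varepsilon^2$, and hence $k_y/\varepsilon$ to a set of measure at most 4/R. The Cauchy–Schwarz inequality in $k_y$ and the Plancherel identity in X give $\sup_Y\int|\tilde f|^2dX\le C/R$. Let j → ∞ and then R → ∞. ∎

### 3.3. The sharp bound on the interaction energy

**Lemma 3.** *One has*

$$S_*\equiv\limsup_{\varepsilon\to0}\ \sup_{\psi\neq0}\frac{W(\psi)}{\varepsilon^3\|\psi\|_\varepsilon^4}=gS .$$

*Suppose that $\varepsilon=\varepsilon_j\to0$, $\|\psi_j\|_\varepsilon=1$, and $\varepsilon^{-3}W(\psi_j)\to S_*$. After translations, rotations, and passage to a subsequence, $\tilde\psi_j-Z_\varepsilon(u,v)\to0$ in $L^2$. Here u ≠ 0, $\|(u,v)\|_{\mathcal X}=1$, and equality holds in (13).*

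*Proof.* By (10), (12), and the sharpness of (13), $gS\le S_*<\infty$. Take any sequence as in the statement. By (10), there is a fixed R with $\|\Pi_R\psi_j\|_4^4\ge c\varepsilon^3$. Lemma 1, with $\delta=R\varepsilon^2$, supplies a sector $\tau_j$ and a point at which $|(\psi_j)_{\tau_j}|\ge c\varepsilon^{3/2}$.

Move this point to the origin, and rotate the center of the sector to (1,0). In the variables $\xi=(k_x-1)/\varepsilon^2$, $\eta=k_y/\varepsilon$, the indicator of $\tau_j$ converges in $L^2$ to that of

$$\{|\xi+\eta^2/2|\le R,\ |\eta|\le\sqrt R/2\}.$$

The integral of $\hat u$ over this set is therefore nonzero, where u is the weak limit from Lemma 2. So $t=\|(u,v)\|_{\mathcal X}^2>0$.

Choose Schwartz functions with $\|(u-u',v-v')\|_{\mathcal X}\le\kappa\le1$, and put $\zeta_j=\psi_j-\Psi_\varepsilon(u',v')$. By (12) and Lemma 2(b),

$$\lim\|\zeta_j\|_\varepsilon^2\le1-t+\kappa^2 ,$$

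and in particular t ≤ 1.

The field $\tilde\zeta_j$ is a sum of two terms. The first, $\tilde\psi_j-Z_\varepsilon(u,v)$, is bounded in $L^4$ and tends to zero in $L^2_{\rm loc}$. Its modulus and the cube of its modulus thus tend weakly to zero in $L^4$ and $L^{4/3}$, respectively. The second term has $L^4$ norm at most Cκ + o(1). Since $|\tilde\Psi_\varepsilon|$ is dominated by a fixed $L^4$ function,

$$\big|W(\tilde\psi_j)-W(\tilde\Psi_\varepsilon)-W(\tilde\zeta_j)\big|\le C\int\big(|\tilde\Psi_\varepsilon|^3|\tilde\zeta_j|+|\tilde\Psi_\varepsilon||\tilde\zeta_j|^3\big)\le C\kappa+o(1).$$

Letting j → ∞ and then κ → 0, we obtain

$$S_*\le W_0(u,v)+S_*(1-t)^2\le gSt^2+S_*(1-t)^2\le S_*\big[t^2+(1-t)^2\big].$$

As 0 < t ≤ 1, this forces t = 1 and $S_*=gS=W_0(u,v)$. Finally, $\lim\|\zeta_j\|_\varepsilon\le\kappa$ for arbitrary κ, which gives the convergence in $L^2$. ∎

### 3.4. Filaments: proof of Theorem 1

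*Trial states.* Choose a Schwartz function u with $\|Lu\|=\|u\|$ whose quotient (6) has a value S′ close to S. Take v = u for γ ≤ 1 and v = 0 for γ > 1, and normalize $\Psi_\varepsilon(u,v)$ to norm N. With ε = 3gS′N/4, Eq. (12) gives

$$E=\tfrac12N\varepsilon^3(\varepsilon-gS'N)+o(N^5)=-\tfrac{27}{512}(gS')^4N^5+o(N^5).$$

This proves the upper bound in (7).

*Existence.* For γ > 0 this is known [3], and the standard argument extends as follows. Since $E(\sqrt t\,\psi)\le t^2E(\psi)$ for t ≥ 1, the ratio $e(N)/N^2$ is nonincreasing. Hence e(N) < 0 for all N.

For $N<N_c$, a minimizing sequence is bounded in $H^1$ by (4). It does not vanish in $L^4$, because W ≥ −2E. By Lieb's lemma [13], a translated subsequence has a nonzero weak limit, of norm tN, say. The Brezis–Lieb lemma [13] splits E between this limit and the remainder, so that $e(N)\ge[t^2+(1-t)^2]e(N)$. Thus t = 1, and the limit is a ground state.

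*Asymptotics.* For a ground state, define $\varepsilon=(K/N)^{1/4}$, so that $\|\psi\|_\varepsilon^2=N$. By (4), ε → 0 as N → 0. With $z=\varepsilon/N$ and $A=W/(N^2\varepsilon^3)>0$,

$$E/N^5=\tfrac12z^3(z-A)\ge-\tfrac{27}{512}A^4 .$$

Lemma 3 gives $\limsup A\le gS$. Comparison with the upper bound proves (7), and forces A → gS and z → 3gS/4.

The second part of Lemma 3, together with the equality cases of (13), now gives (8) and the attainment of S. Here ε may be replaced by 3gSN/4, because dilations are strongly continuous in $L^2$.

By (8), all but a fraction o(1) of $\|\hat\psi\|^2$ lies in a set of directions of measure o(1). Translations do not change $|\hat\psi|$, and the Fourier transform preserves angular harmonics. The Cauchy–Schwarz inequality in the angle yields the last assertion of the theorem. ∎

### 3.5. Axially symmetric fields: proof of Theorem 2(i)

**Lemma 4.** *Let ψ be an SV field with $\delta\equiv(K/N)^{1/2}\le1/2$, and put Λ = Nδ. Then*

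$$|\psi|^2\le C\Lambda\min(r^{-1/2},r^{-1}), \tag{14}$$

$$W=g_0\|\psi\|_4^4+O(\Lambda^2),\qquad\|\psi\|_4^4\le\tfrac2\pi\Lambda^2\big[\ln(1/\delta)+C\big]. \tag{15}$$

*Proof.* The part of ψ with $||\mathbf k|-1|\le1/2$ has squared supremum at most

$$C\Big(N+\frac K{\delta^2}\Big)\int_{||\mathbf k|-1|\le1/2}\frac{d^2k}{1+(|\mathbf k|-1)^2/\delta^2}\le C\Lambda .$$

The rest is an SV field with squared $H^1$ norm at most CK ≤ CΛ. Radial functions obey $|f(r)|\le Cr^{-1/4}\|f\|_{H^1}$ for r ≤ 2. This proves (14) for r ≤ 2.

Next, $(D+1)\psi=(p_1,p_2e^{i\theta})$, where

$$p_1=f_2'+f_2/r+f_1,\qquad p_2=f_2-f_1'. \tag{16}$$

Define

$$\rho=2\pi r|\psi|^2,\qquad q_1+iq_2=4\pi rf_1^*f_2,\qquad q_3=2\pi rs .$$

Then $\rho^2=q_1^2+q_2^2+q_3^2$ and $\int\rho\,dr=N$. Equation (16) implies

$$\rho'=\frac{q_3}r+h_0,\qquad q_1'=-2q_3+h_1,\qquad q_2'=h_2,\qquad q_3'=\frac\rho r+2q_1+h_3 .$$

Here $|h_i|\le4\pi r|\psi||p|$, so that $\int|h_i|\,dr\le2\sqrt{NK}=2\Lambda$.

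Integrate the identity $(\rho+q_1/2r)'=-q_1/2r^2+h_0+h_1/2r$ from r to ∞. With $\bar\rho(r)=\sup_{t\ge r}\rho(t)$, this gives $\bar\rho\le\bar\rho/r+(2+1/r)\Lambda$. Therefore

$$\rho(r)\le2\Lambda(1+3/r),\qquad r\ge2,$$

which completes the proof of (14).

In $\|\psi\|_4^4=\int\rho^2dr/(2\pi r)$, the region r ≤ 2 contributes O(Λ²). The region r ≥ 1/δ contributes at most CδΛN = CΛ². The bound on ρ in the intermediate region gives the second part of (15).

For the first part, by (2) it suffices to show that

$$\int_2^\infty(2q_3^2-\rho^2)\frac{dr}r=\int_2^\infty(q_3^2-q_1^2-q_2^2)\frac{dr}r=O(\Lambda^2).$$

The terms $q_3^2-q_1^2$ are handled by integration by parts, using

$$(q_1q_3)'=2(q_1^2-q_3^2)+q_1\rho/r+q_3h_1+q_1h_3 .$$

For the last term, (14) gives $q_2(0)=0$ and ρ ≤ CΛ. Hence $q_2^2\le4K\int_0^r\rho\le C\Lambda^2\delta r$. Use this bound for r ≤ 1/δ, and $q_2^2\le\rho^2$ for larger r. ∎

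Let an SV field of small norm have E < 0. Then δ is small by (4), and Lemma 4 gives

$$-2E=W-N\delta^2\le\frac{2g_0N^2}\pi\,\delta^2\ln\frac{\delta_0}\delta,\qquad\delta_0=e^{C-\pi/(2g_0N)}. \tag{17}$$

The maximum of $\delta^2\ln(\delta_0/\delta)$ is $\delta_0^2/2e$. This proves the upper bound in (9).

For the lower bound, take $\psi=Be^{-\delta r}\big(J_0(r),-J_1(r)e^{i\theta}\big)$; a cut-off version of this Bessel state was used in Ref. [3]. By (16), K = δ²N exactly. Since $r(J_0^2+J_1^2)=2/\pi+O(1/r)$, we have

$$B^2=\tfrac12\Lambda\big[1+O(\delta\ln\delta^{-1})\big],\qquad\|\psi\|_4^4=\tfrac2\pi\Lambda^2\big[\ln(1/\delta)+O(1)\big].$$

Thus (17) holds in the opposite direction, with C replaced by −C. Choosing $\delta=\delta_0/e$ completes the proof. ∎

### 3.6. Azimuthal perturbations: proof of Theorem 2(ii)

Let ψ be an SV soliton of small norm. By (3) and (4), Lemma 4 applies, and

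$$\Lambda^2=NK\le2NW,\qquad\|\psi\|_4^4\le CW. \tag{18}$$

Let m(θ) be a real combination of cos 2lθ and sin 2lθ, 1 ≤ l ≤ M, with mean square 1. We perturb ψ *in momentum space*, setting $\hat w=m(\vartheta)\hat\psi$, where ϑ is the polar angle of **k**.

The functions $|\hat\psi|^2$ and $\hat\psi^\dagger[k^2/2+D(\mathbf k)-\mu]\hat\psi$ are radial. Hence $\langle\psi,w\rangle=0$, $\|w\|^2=N$, and

$$\langle w,(-\tfrac12\nabla^2+D-\mu)w\rangle=\langle\psi,(-\tfrac12\nabla^2+D-\mu)\psi\rangle=W. \tag{19}$$

We claim that w is close to the product in coordinate space:

$$\|w-m(\theta)\psi\|_4^4\le C_M\Lambda^2. \tag{20}$$

Put $\mathcal A_qh=r^{-q-1}\int_0^rh(t)t^qdt$. For ν ≥ −1, the multiplier $e^{2i\vartheta}=(\partial_x+i\partial_y)/(\partial_x-i\partial_y)$ acts as

$$h(r)e^{i\nu\theta}\mapsto\big[h-2(\nu+1)\mathcal A_{\nu+1}h\big]e^{i(\nu+2)\theta}.$$

This is checked by applying $\partial_x-i\partial_y$ for smooth h supported away from the origin, and extends to $L^2$ by Hardy's inequality. Negative powers of the multiplier follow by complex conjugation. So each component of $w-m\psi$ is a finite sum of angular harmonics multiplied by terms $\mathcal A_{q_n}\cdots\mathcal A_{q_1}f_i$, with n ≥ 1 and all q ≥ 1.

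Let $\beta(r)=\sqrt\Lambda\min(r^{-1/4},r^{-1})$. For r ≤ 1, Eq. (14) gives $|\mathcal A_qf_i|\le C_q\beta$. For r ≥ 1, substitute $f_1=p_1-f_2'-f_2/r$ and $f_2=p_2+f_1'$, and integrate by parts:

$$|\mathcal A_qf_i|\le|\mathcal A_qp_i|+\frac{C_q}r\big(|\psi|+\mathcal A_{q-1}|\psi|\big)\le\frac{C_q(\sqrt K+\sqrt\Lambda)}r\le C_q\beta .$$

Since $\mathcal A_q\beta\le C_q\beta$ for q ≥ 1, and $\|\beta\|_4^4=C\Lambda^2$, the claim (20) follows.

The interaction density of ψ is radial, so the coefficient of t² in $W((1+tm)\psi)$ is 6W. By (18), (20), and Hölder's inequality, the coefficient of t² in $W(\psi+tw)$ is $[6+O(N^{1/4})]W$. Combining this with (19), the coefficient of t² in $(H-\mu N)(\psi+tw)$ is

$$W-\tfrac12\big[6+O(N^{1/4})\big]W=-\big[2+O(N^{1/4})\big]W<0 .$$

The estimate is uniform in m at fixed M. The perturbations w span a real space of dimension 2M, tangent to the constraint. ∎

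### 3.7. The collapse limit: proof of Theorem 3

Consider ground states $\psi_j$ with $\gamma_j\to1$, $\gamma_j-1$ of a fixed sign, $N_j<N_c(\gamma_j)$, and $N_j\to N_T$. It suffices to show that a subsequence has the asserted form.

*Step 1: the ground states collapse.* One has $2(H+N)=\mathcal M-W$, where

$$\mathcal M=\|(\partial_x-i\sigma_y)\psi\|^2+\|(\partial_y+i\sigma_x)\psi\|^2=K+N .$$

The diamagnetic inequality gives $\mathcal M\ge\|\nabla|\psi|\|^2$. Therefore

$$F\equiv\mathcal M-\|\psi\|_4^4\ge(1-N/N_T)\mathcal M .$$

Take the trial field $tQ(tr)e^{i(x\sigma_y-y\sigma_x)}(1,0)^T$. The covariant derivatives of its spinor factor are bounded and vanish at the origin, so F → 0 as t → ∞. By continuity in γ and N at fixed t, we get $\limsup\,[H(\psi_j)+N_j]\le0$.

Suppose that a subsequence is bounded in $H^1$. Then $F(\psi_j)\to0$, and $\psi_j$ does not vanish in $L^4$, because 𝓜 ≥ N. After translations it has a weak limit ψ ≠ 0. The Brezis–Lieb lemma splits F into two nonnegative parts, so F(ψ) = 0.

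It follows that $N(\psi)=N_T$, that |ψ| is a translated and rescaled Townes profile, and that $z=\psi/|\psi|$ satisfies

$$\partial_xz=i\sigma_yz,\qquad\partial_yz=-i\sigma_xz .$$

Equality of the mixed derivatives requires $[\sigma_x,\sigma_y]z=0$, which is impossible. Hence $\ell_j\equiv\|\nabla Q\|/\|\nabla\psi_j\|\to0$.

*Step 2: the limit profile.* Put $\phi_j(\mathbf r)=\ell_j\psi_j(\ell_j\mathbf r)$. Since $H(\psi_j)<0$, we have $\|\nabla\phi_j\|^2-\|\phi_j\|_4^4\to0$. Repeat the splitting argument with $\|\nabla\phi\|^2$ in place of 𝓜. After translations, the weak limit is $\Phi=Q\mathbf e$, with a constant unit spinor **e**. No norm is lost, so the convergence is strong in $L^2$, hence in $L^4$ and in $H^1$. The stationary equation reads

$$-\tfrac12\nabla^2\phi_j+\ell_jD\phi_j+\omega_j\phi_j=G(\phi_j), \tag{21}$$

and testing it with $\phi_j$ shows that $\omega_j\to1/2$.

*Step 3: the polarization.* We use the mixing that generates MMs at γ = 1 (see Ref. [3]). For any field, ψ and Θψ are pointwise orthogonal and have equal moduli. Thus $\psi\mapsto a\psi+b\Theta\psi$, with |a|² + |b|² = 1, preserves both |ψ| and K.

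By (2), a ground state maximizes $(1-\gamma)\int s^2$ along this family. Passing to the limit, and using the symmetries, we may take

$$\Phi=(Q,0)\quad(\gamma_j<1),\qquad\Phi=(Q,Q)/\sqrt2\quad(\gamma_j>1).$$

Differentiation in b at b = 0 also gives an exact identity for every ground state with γ ≠ 1:

$$I(\psi)\equiv\int s\,\psi_1\psi_2\,dx\,dy=0. \tag{22}$$

This identity will remove the additional zero modes that appear at γ = 1.

*Step 4: the symmetry.* Among the translates, phase shifts, and rotations of $\phi_j$, choose one closest to Φ in $L^2$. It still converges to Φ in $H^1$. Moreover, $\phi_j-\Phi$ is orthogonal, in the real inner product, to

$$\mathcal T=\mathrm{span}_{\mathbb R}\{\partial_x\Phi,\ \partial_y\Phi,\ i\Phi,\ (0,i\Phi_2)\}.$$

Let Γ consist of all rotations if $\gamma_j<1$, and of the two reflections (5) if $\gamma_j>1$. Each element of Γ is an isometry that fixes Φ and preserves 𝒯, Eq. (21), and Eq. (22).

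Suppose that $\Sigma_j\phi_j\ne\phi_j$ for some $\Sigma_j\in\Gamma$ and infinitely many j. Let $w_j\perp\mathcal T$ be the difference of these two fields, normalized in $H^1$. Subtracting their equations gives

$$(-\tfrac12\nabla^2+\tfrac12)w_j=V_jw_j+(\tfrac12-\omega_j)w_j-\ell_jDw_j .$$

Here the real-linear matrices $V_j$ converge in $L^2$ to the derivative of $|\phi|^2\phi$ at Φ. Along a weakly convergent subsequence, the right-hand side converges strongly in $H^{-1}$. So $w_j\to w\neq0$ in $H^1$, and

$$(-\tfrac12\nabla^2+\tfrac12-Q^2)w=2Q^2\,\mathrm{Re}(\mathbf e^\dagger w)\,\mathbf e .$$

By the description of the kernels in Sec. 2.1, $w=\mathbf c\cdot\nabla\Phi+Q\mathbf e'$, with real **c** and $\mathrm{Re}(\mathbf e^\dagger\mathbf e')=0$. Orthogonality to 𝒯 leaves

$$w=(0,\zeta Q),\ \ \zeta\in\mathbb C\quad(\gamma_j<1),\qquad w=t(Q,-Q),\ \ t\in\mathbb R\quad(\gamma_j>1).$$

Both $\phi_j$ and $\Sigma_j\phi_j$ satisfy (22), so $I'(\Phi)w=0$. In the two cases this reads $\zeta\int Q^4=0$ and $\sqrt2\,t\int Q^4=0$. Hence w = 0, a contradiction.

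Thus $\phi_j$ is fixed by Γ for large j. For $\gamma_j<1$, it is an SV. For $\gamma_j>1$, it obeys (5), and both components have nonzero radial parts because $\phi_j\to\Phi$. If one component were radial, the two would coincide. Equation (21) would then make $(\partial_x-i\partial_y)\phi_{j,2}=\phi_{j,2}'(r)e^{-i\theta}$ radial, forcing $\phi_j=0$. So $\phi_j$ is an MM. ∎

## 4. A synopsis of the results and of the remaining problems

(1.) *The ground state at small norm.* For every γ > −3, it is the filament (8), with energy (7). The statement that the SV is the ground state for γ < 1 is therefore false at small N. For γ > 0, the filaments form an orbitally stable set, by Ref. [3]. We have not proved that the envelope is unique. For γ > 1, the filament may retain the reflections (5), but it is not close to a mixture of vorticities 0 and ±1.

(2.) *The semi-vortex.* At small norm it is not even a local minimum of the energy. This is an energetic instability. We do not claim that perturbations grow under the conservative evolution (1).

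(3.) *The change of symmetry.* For γ slightly below 1, Theorems 1 and 3 together prove that the ground state is axially symmetric near collapse, and loses this symmetry as N decreases. Our thresholds are not explicit. The location of the transition, and the extension of Theorem 3 to γ far from 1, remain open. There is no conflict with the energy comparisons of Ref. [1], which were made at N = 3 and N = 3.7.

## References

[1] H. Sakaguchi, B. Li, and B. A. Malomed, Phys. Rev. E **89**, 032920 (2014).

[2] V. S. Bagnato, D. J. Frantzeskakis, P. G. Kevrekidis, B. A. Malomed, and D. Mihalache, Rom. Rep. Phys. **67**, 5 (2015).

[3] T. Inui, arXiv:2604.19535 (2026).

[4] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

[5] Y. Xu, Y. Zhang, and C. Zhang, Phys. Rev. A **92**, 013633 (2015).

[6] S. K. Adhikari, arXiv:2012.01197 (2020).

[7] E. Lenzmann and T. Weth, J. Anal. Math. **152**, 777 (2024).

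[8] A. J. Fernández, L. Jeanjean, R. Mandel, and M. Mariş, arXiv:2010.01448 (2020); R. Mandel and D. Oliveira e Silva, Calc. Var. Partial Differ. Equ. **63**, 45 (2024).

[9] R. L. Frank, E. H. Lieb, and J. Sabin, Geom. Funct. Anal. **26**, 1095 (2016).

[10] Y. Guo and R. Seiringer, Lett. Math. Phys. **104**, 141 (2014); Y. Guo, Y. Luo, and S. Peng, arXiv:2009.08013 (2020).

[11] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[12] C. Fefferman, Israel J. Math. **15**, 44 (1973); A. Córdoba, Ann. Inst. Fourier **32**, 215 (1982).

[13] E. H. Lieb, Invent. Math. **74**, 441 (1983); H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).
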